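# Ricci curvature suffices for sampling on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove non-asymptotic guarantees for three geodesic sampling algorithms on a complete Riemannian manifold. The bounds depend only on the dimension $d$, Ricci bounds, a Hessian bound for the potential, and the Poincaré constant of the target. They involve no sectional curvature, injectivity radius or third derivative, and the algorithms use no heat kernel or Brownian increment.

The geodesic Langevin algorithm has a bias of first order in the step size in total variation, with an explicit constant. The geodesic Metropolis walk is spectrally equivalent to the Langevin semigroup, with absolute constants. Under a two-sided Ricci bound, geodesic Hamiltonian Monte Carlo reaches high accuracy from a warm start with $\widetilde O(\kappa\sqrt d)$ geodesic steps, where $\kappa$ is a condition number.

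## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $d$, without boundary. Let $\mu=e^{-\phi}\mathrm{vol}$ be a probability measure, with $\phi$ smooth. Suppose we can follow geodesics and evaluate $\phi$ and $\nabla\phi$. What does it cost to sample from $\mu$?

The theory of the Langevin diffusion needs only Ricci curvature. Existing analyses of implementable algorithms need much more. We show that the extra geometric hypotheses are unnecessary.

### 1.1 Previous results

**Geodesic Langevin algorithm.** Bharath, Lewis, Sharma and Tretyakov [1] proved an $O(h)$ bias at step size $h$. Their result is for compact $M$ and $C^{2,\epsilon}$ test functions, with an unspecified constant. They leave open the non-compact case, rough test functions, explicit constants and Metropolis adjustment.

Cheng, Zhang and Sra [2] obtained a Wasserstein error $\widetilde O(\sqrt h)$ under sectional curvature bounds and dissipativity. Zhan and Sugiyama [3] obtained order $\sqrt h$ under bounds on extrinsic geometry. The relative entropy bounds of [4, 5] require exact Brownian increments, and those of [6] assume bounds on the densities of the iterates.

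**High accuracy.** Guan, Balasubramanian and Ma [7] obtain polylogarithmic dependence on the accuracy, given Brownian-increment and heat-kernel oracles. Geodesic walks have been analysed under sectional curvature assumptions [8, 9]. Under a Ricci lower bound, Eberle and Lörler [10] obtained sharp rates for kinetic processes in continuous time.

**Euclidean benchmarks.** With only a Hessian bound, the standard total variation bias bound for the Langevin algorithm has order $\sqrt h$ [11, 12]. Pedrotti and Whalley [13] recently obtained order $h\sqrt d$ in Wasserstein distance for strongly log-concave targets. Random walk Metropolis needs $\widetilde O(\kappa d)$ steps [14]. The Metropolis-adjusted Langevin algorithm needs $\widetilde O(\kappa\sqrt d)$ steps from a warm start [15, 16].

### 1.2 New results

Throughout, we assume that for some $K\ge0$ and $L,\lambda>0$,
$$
\mathrm{Ric}\ge -K,\qquad \nabla^2\phi\ge-K,\qquad \|\nabla^2\phi\|_{\rm op}\le L,\qquad \lambda\,\mathrm{Var}_\mu f\le\int|\nabla f|^2d\mu\quad\text{for all }f. \tag{A}
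$$
The second condition is automatic if $K\ge L$. Every smooth $\phi$ on a compact manifold satisfies (A).

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$, and $v\cdot w$ for the metric. Let $\gamma_x$ be the standard Gaussian on $T_xM$. Set
$$
\mathcal L=\Delta-\nabla\phi\cdot\nabla,\qquad \theta=\sqrt{1+K/\lambda},\qquad \Gamma=L\sqrt d+\|\mathcal L\phi\|,\qquad \chi(\rho)=\Big\|\frac{d\rho}{d\mu}-1\Big\|.
$$
Recall that $2\,\mathrm{TV}(\rho,\mu)\le\chi(\rho)$ and $\mathrm{KL}(\rho|\mu)\le\chi(\rho)^2$. We will see that
$$
\Gamma\le4Ld\ \text{ always},\qquad \Gamma\lesssim\sqrt{Ld(L+K_+)}\ \text{ if }\mathrm{Ric}\le K_+,\ K_+\ge0. \tag{1}
$$
**All constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are absolute.** The law of a chain after $n$ steps is denoted $\rho_n$.

The geodesic Langevin algorithm is
$$
X_{n+1}=\exp_{X_n}\!\Big(-\tfrac12\tau_n^2h\,\nabla\phi(X_n)+\tau_n\sqrt h\,\xi_n\Big),\qquad \xi_n\sim\gamma_{X_n}.
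$$
We allow *fixed steps* ($\tau_n=1$, as in [1, 2]) or *random steps* ($\tau_n$ independent and uniform on $[0,1]$). Put $R=1$ for random steps, and also for fixed steps on $\mathbb R^d$. Put $R=d$ for fixed steps on a general manifold.

**Theorem 1 (first order in total variation).** *Let $h\le c/(R\theta^2Ld)$ and $N=1/(h\lambda)+R\theta^2$. The chain has a unique invariant law $\pi_h$, and*
$$
\chi(\pi_h)\le C\sqrt R\,\theta\,\Gamma\,h,\qquad
\chi(\rho_n)\le\chi(\pi_h)+C\sqrt N\,e^{-cn/N}\big(1+\chi(\rho_0)\big).
$$
*Moreover, for every measurable $\psi$ with $|\psi|\le1$,*
$$
\mathbb E\Big(\frac1n\sum_{j<n}\psi(X_j)-\mu(\psi)\Big)^2\lesssim\chi(\pi_h)^2+\frac Nn\log\big(2N(1+\chi(\rho_0))\big).
$$

For example, for a log-concave target on $\mathbb R^d$ we get $\chi(\pi_h)\lesssim hL\sqrt d$ whenever $h\le c/(Ld)$. To our knowledge even this case is new.

The *geodesic Metropolis walk* $P_{\rm M}$ draws $\tau$ uniformly from $[0,1]$ and $\xi\sim\gamma_x$. It proposes $y=\exp_x(\tau\sqrt h\,\xi)$ and accepts with probability $1\wedge e^{\phi(x)-\phi(y)}$.

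**Theorem 2 (spectral equivalence).** *If $h\le c/(Ld+K)$, then for all $f\in L^2(\mu)$,*
$$
\langle f,(I-P_{\rm M})f\rangle\asymp\langle f,(I-e^{h\mathcal L})f\rangle .
$$
*In particular the spectral gap is at least $c\min(1,h\lambda)$.*

*Suppose also that $\mathrm{Ent}_\mu f^2\le\frac2\alpha\|\nabla f\|^2$ for all $f$, and put $r_0=\log(1+\chi(\rho_0)^2)$. For $\varepsilon\le\frac12$, the lazy chain $(I+P_{\rm M})/2$ satisfies $\chi(\rho_n)\le\varepsilon$ once*
$$
n\ge C\Big[r_0+\Big(1+\frac1{h\alpha}\Big)\log\frac{2+r_0}{\varepsilon}\Big].
$$

A *leapfrog step* from $(x,p)\in TM$ subtracts $\frac12\sqrt h\,\nabla\phi$ from $p$, follows the geodesic flow for time $\sqrt h$, and subtracts $\frac12\sqrt h\,\nabla\phi$ at the new point. Let $P_{\rm H}$ be the following version of geodesic Hamiltonian Monte Carlo [17]. Draw $p\sim\gamma_x$, take a uniformly random number of leapfrog steps in $\{1,\dots,k\}$, and apply the Metropolis rule for $H(x,p)=\phi(x)+|p|^2/2$.

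**Theorem 3 (high accuracy at cost $\sqrt d$).** *Assume also $|\mathrm{Ric}|\le L$, and put $\kappa=1+L/\lambda$. Let $\|d\rho_0/d\mu\|\le B$ and $\varepsilon\le\frac12$. Choose*
$$
\ell=C\log(\kappa dB/\varepsilon),\qquad h=c/(Ld\ell^3),\qquad k=\lceil(hL)^{-1/2}\rceil.
$$
*The chain $T=\frac12I+\frac14P_{\rm M}+\frac14P_{\rm H}$ satisfies $\mathrm{TV}(\rho_n,\mu)\le\varepsilon$ for $n\ge C\kappa\log(B/\varepsilon)$. This takes $O(\kappa\sqrt d\,\ell^{5/2})$ geodesic steps and evaluations of $\phi$ and $\nabla\phi$.*

Theorems 2 and 3 attain the Euclidean benchmarks of [14–16] on manifolds. Section 6 shows that several features of the bounds are sharp.

**Scope.** We use exact geodesics, Gaussian noise and an initial law with a square-integrable density. We do not treat retractions. The global Hessian bound excludes, for instance, the squared distance on hyperbolic space. We do not claim that the step-size restriction in Theorem 1 is optimal.

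**Method.** We never compare two nearby geodesics, which is where sectional curvature would enter. We use Liouville's theorem, calculus along a single geodesic, and Bochner's formula applied to a test function. The use of Bochner's formula comes from hypocoercivity [10, 18], and the use of the Poisson equation for the bias comes from [1, 19].

## 2. Preliminaries

We use the following standard facts on complete weighted manifolds [20]. The space $C_c^\infty$ is a core for $\mathcal L$. There are compactly supported cut-off functions increasing to $1$ whose gradients tend uniformly to $0$. For compactly supported vector fields $V$, Bochner's formula gives
$$
\int(\mathrm{div}\,V-\nabla\phi\cdot V)^2d\mu=\int\big[\mathrm{tr}(\nabla V\,\nabla V)+(\mathrm{Ric}+\nabla^2\phi)(V,V)\big]d\mu. \tag{2}
$$

### 2.1 Integral estimates

Tensor norms are Hilbert–Schmidt. For $u\in C_c^\infty$ put
$$
|u|_*^2=(\mathcal Lu)^2+|\nabla^2u|^2+L^{-1}|\nabla^2\phi\,\nabla u|^2,\qquad \|u\|_*^2=\int|u|_*^2\,d\mu .
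$$

**Lemma 4.** *The bounds (1) hold, and for $u\in C_c^\infty$,*
$$
\|\nabla\phi\|^2\le Ld,\qquad\int e^{|\nabla\phi|^2/4L}d\mu\le2^{d/2}, \tag{3}
$$
$$
\|u\|_*^2\le2\|\mathcal Lu\|^2+3K\|\nabla u\|^2\le3\theta^2\|\mathcal Lu\|^2, \tag{4}
$$
$$
\big\||\nabla\phi||\nabla u|\big\|^2\le2Ld\|\nabla u\|^2+4\|\nabla^2u\|^2. \tag{5}
$$

*Proof.* Let $I_j=\int|\nabla\phi|^{2j}d\mu$. For a cut-off $v$, integration by parts gives
$$
\int v^2|\nabla\phi|^{2j+2}d\mu\le(d+2j)LI_j+2\sup|\nabla v|\,I_j^{1/2}\Big(\int v^2|\nabla\phi|^{2j+2}d\mu\Big)^{1/2}.
$$
By induction, $I_{j+1}\le(d+2j)LI_j$. So the moments of $|\nabla\phi|^2/L$ are at most those of a chi-square variable with $d$ degrees of freedom. This gives (3) and $\Gamma\le4Ld$. Taking $V=v\nabla\phi$ in (2) and letting $v\to1$ gives the other bound in (1).

Each eigenvalue $a$ of $\nabla^2\phi$ satisfies $a^2/L\le|a|\le a+2K$. Hence (2) with $V=\nabla u$ gives the first inequality in (4). The second follows from $\lambda\|\nabla u\|^2\le\|\mathcal Lu\|^2$.

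Finally,
$$
\int|\nabla\phi|^2|\nabla u|^2d\mu=\int\big[\Delta\phi\,|\nabla u|^2+2\nabla^2u(\nabla u,\nabla\phi)\big]d\mu,
$$
and Young's inequality gives (5). This last argument is from [21]. ∎

We also use an elementary Gaussian bound. If $w\sim\mathcal N(a,\sigma^2I_d)$ with $1\le\sigma^2\le1+1/d$, and $A$ is a symmetric bilinear form, then
$$
\mathbb E\big(A(w,w)-\mathrm{tr}A\big)^2\lesssim(1+|a|^4)|A|^2. \tag{6}
$$

### 2.2 Calculus along a geodesic

Dividing the metric by $h$ multiplies $\mathcal L,K,L,\lambda,\Gamma$ by $h$, and turns step size $h$ into step size $1$. **From here through Section 5 we therefore take $h=1$ and assume that $Ld$ is below a small absolute constant.**

For $z=(x,w)\in TM$, let $z_s=(x_s,w_s)$ be the geodesic flow. It preserves $|w|$. By Liouville's theorem it preserves the measures
$$
dz=(2\pi)^{-d/2}\,dw\,d\mathrm{vol}(x),\qquad dm=\gamma_x(dw)\,d\mathrm{vol}(x).
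$$
Put $b=\nabla\phi/2$ and $\beta=|b|$. A subscript $s$ on $\phi,b,\beta$ means evaluation at $x_s$. Let $\zeta_s=\phi_s-\phi_0-2s\,b_0\cdot w_0$. The Hessian bound gives, for $0\le s\le1$,
$$
|\beta_s-\beta_0|\le\tfrac12sL|w|,\qquad|b_s\cdot w_s-b_0\cdot w_0|\le\tfrac12sL|w|^2,\qquad|\zeta_s|\le\tfrac12s^2L|w|^2. \tag{7}
$$

Define
$$
\nu_s=\tfrac12-s,\qquad p_s=w_s+\nu_s\nabla\phi(x_s),\qquad H_s=H(x_s,p_s),\qquad d\mathbb P_s=e^{-H_s}dz .
$$
The map $z\mapsto(x_s,p_s)$ preserves $dz$. Hence $(x_s,p_s)\sim\mu\otimes\gamma$ under $\mathbb P_s$. We write $\mathbb E_s$ for the corresponding expectation.

The map $(x_0,p_0)\mapsto(x_1,p_1)$ is a leapfrog step. Under $\mathbb P_0$, the pair $(x_0,x_1)$ is one fixed Langevin step started from $\mu$, and
$$
d\mathbb P_0=e^{-\phi_0-b_0\cdot w_0-\beta_0^2/2}\,dm .
$$

Since $Dp_s/ds=-\nabla\phi+\nu_s\nabla^2\phi\,w_s$, we have $dH_s/ds=\nu_sJ_s$, where
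$$
J_s=\nabla^2\phi(w_s,p_s)-|\nabla\phi|^2=\mathcal L\phi+\big(\nabla^2\phi(p_s,p_s)-\Delta\phi\big)-\nu_s\nabla^2\phi(\nabla\phi,p_s), \tag{8}
$$
with all fields evaluated at $x_s$.

Let $Z=\beta_0^2+|b_0\cdot w_0|+L|w|^2$. By (7) and $|p_s-w_s|\le\beta_s$, uniformly in $s\in[0,1]$,
$$
Z\asymp\beta_s^2+|b_s\cdot p_s|+L|p_s|^2,\qquad |J_s|+|H_s-H_0|+|\phi_s-\phi_0|\lesssim Z. \tag{9}
$$

**Lemma 5.** *Let $A$ be an absolute constant. If $Ld$ is small enough, then for $r,s\in[0,1]$,*
$$
\mathbb E_s\,e^{AZ}\lesssim1,\qquad\mathbb E_r\big[(H_s-H_0)^2e^{AZ}\big]\lesssim\Gamma^2 .
$$

*Proof.* By (9) and Gaussian integration, $\mathbb E_s[e^{AZ}\mid x_s]\lesssim e^{C\beta_s^2}$. By (3) and Jensen's inequality, $\int e^{C\beta^2}d\mu\le2^{CLd/2}\lesssim1$. This proves the first bound.

For the second, note that $d\mathbb P_r\le e^{CZ}d\mathbb P_s$. So it suffices to bound $\mathbb E_s[J_s^2e^{AZ}]$ for all $s$, with a larger $A$. By (8),
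$$
\mathbb E_s[J_s^4\mid x_s]^{1/2}\lesssim(\mathcal L\phi)^2+L^2d+L^2\beta^2 .
$$
Conditional Cauchy–Schwarz then gives
$$
\mathbb E_s[J_s^2e^{AZ}]\lesssim\int\big((\mathcal L\phi)^2+L^2d+L^2\beta^2\big)e^{C\beta^2}d\mu .
$$
The region $\beta\le1$ contributes $O(\Gamma^2)$. On $\beta>1$ the integrand is $O(e^{C'\beta^2})$. By (3), that region contributes at most $Ce^{-1/(2L)}2^{d/2}\lesssim L^2$. ∎

## 3. Proof of Theorem 1

Let $P_t$ be the Langevin kernel when $\tau=t$, and let $P=\mathbb EP_\tau$. Densities with respect to $\mu$ evolve under the adjoint $P^*$.

For $f\in L^2(\mu)$ write $F=e^{-\phi/2}f$. Norms and inner products $(\cdot,\cdot)$ of capital-letter functions are those of $L^2(\mathrm{vol})$. Put
$$
G_tF(x)=\int F(x_t)\,\gamma_x(dw),\qquad G=\mathbb EG_\tau,\qquad a_t=e^{-t^2\beta^2/2}.
$$
Each $G_t$ is a self-adjoint contraction, by Liouville's theorem and the symmetry $w\mapsto-w$.

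Shifting the Gaussian gives
$$
e^{-\phi/2}P_tf=a_t\int F(x_t)\,e^{\zeta_t/2}\,\gamma_x(dw).
$$
Since the flow preserves $m$ and $|w|$, Cauchy–Schwarz shows that removing $e^{\zeta_t/2}$ changes this operator by at most $\int(e^{L|w|^2/4}-1)d\gamma\lesssim Ld$ in norm. Hence $P$ is bounded on $L^2(\mu)$, and
$$
\|e^{-\phi/2}P^*f-F'\|\lesssim Ld\,\|f\|,\qquad F':=\mathbb E\,G_\tau(a_\tau F). \tag{10}
$$

We measure the roughness of $f$ at the scale of one step by
$$
D_s(F)=\int\big(F(x_s)-F(x_0)\big)^2dm=2(F,(I-G_s)F),\qquad V(f)=\|(\beta\wedge1)f\|^2+Ld\|f\|^2,
$$
$$
\delta(f)^2=\sup_{0\le s\le1}D_s(F)+V(f),\qquad \delta_0(f)^2=\mathbb ED_\tau(F)+V(f).
$$
We will show that each step dissipates roughness, and that roughness controls the difference between the chain and the diffusion.

### 3.1 Dissipation

**Lemma 6.** *For $0\le s\le1$, we have $D_s(F)\lesssim R\,(F,(I-|G|)F)$.*

*Proof.* For fixed steps on $\mathbb R^d$, this follows from $G_s=e^{s^2\Delta/2}$.

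In general, apply the spectral theorem to the geodesic flow on the unit tangent bundle. It gives a measure $\sigma$ on $\mathbb R$, of mass $\|F\|^2$, such that
$$
(F,G_tF)=\int\mathbb E\cos(t\varrho y)\,\sigma(dy),
$$
where $\varrho$ is the length of a standard Gaussian vector in $\mathbb R^d$. We claim that
$$
1-\mathbb E\cos(s\varrho y)\lesssim R\,\big(1-|\mathbb E\cos(\tau\varrho y)|\big). \tag{11}
$$

For random steps, condition on $\varrho$ and use
$$
1-\cos(sv)\lesssim1\wedge v^2\lesssim1-|\sin v/v|.
$$

For fixed steps, the left side of (11) is $O(d(1\wedge y^2))$. With $\varrho'$ an independent copy of $\varrho$,
$$
1-|\mathbb E\cos\varrho y|\ge\tfrac12\,\mathbb E\big[1-\cos y(\varrho-\varrho')\big]\gtrsim1\wedge y^2.
$$
To see the last inequality, note that $\varrho-\varrho'$ has variance at most $2$ and a density bounded by an absolute constant. It lies in $[-2,2]$ with probability at least $\frac12$. For small $a$, the set
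$$
\{t\in[-2,2]:\mathrm{dist}(yt,2\pi\mathbb Z)\le a(1\wedge|y|)\}
$$
has length $O(a)$, and so has probability at most $\frac14$. This proves (11).

Thus $D_s(F)\lesssim R(\|F\|^2-|(F,GF)|)$. Apply this separately to the projections of $F$ onto the nonnegative and negative spectrum of $G$, and add. ∎

**Lemma 7.** *For $f\in L^2(\mu)$, we have $\delta(f)^2\lesssim R\,\delta_0(f)^2$ and $\|P^*f-f\|\lesssim\delta(f)$. Moreover,*
$$
\langle f,f-P^*f\rangle\ge c\,\delta_0(f)^2-CLd\|f\|^2, \tag{12}
$$
$$
\|f\|^2-\|P^*f\|^2\ge\frac cR\,\delta(f)^2-CLd\|f\|^2. \tag{13}
$$

*Proof.* The first claim follows from Lemma 6 and $I-|G|\le I-G$.

Let $U=\|F\|^2-\mathbb E\|a_\tau F\|^2$. Then $U\asymp\|(\beta\wedge1)f\|^2$ and $\mathbb E\|(1-a_\tau)F\|^2\le U$. Hence $\|F'-F\|^2\lesssim\mathbb ED_\tau(F)+U$, and (10) gives the second claim.

For $\Psi\in L^2(\mathrm{vol})$ put
$$
W(\Psi)=\mathbb E\int\big((a_\tau F)(x_\tau)-\Psi(x_0)\big)^2dm .
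$$
Expanding the square gives
$$
2(F,F-F')=W(F)+U,\qquad\|F\|^2-\|F'\|^2=W(F')+U.
$$
Also,
$$
\mathbb E\int\big(F(x_\tau)-\Psi(x_0)\big)^2dm\le2W(\Psi)+2U.
$$
For $\Psi=F$, the left side is $\mathbb ED_\tau(F)$. With (10), this gives (12). For every $\Psi$, the left side is at least $\|F\|^2-\|GF\|^2\ge(F,(I-|G|)F)$. Taking $\Psi=F'$ and using Lemma 6 and (10) gives (13). ∎

### 3.2 Consistency with two derivatives

Put $\bar\tau=\frac12\mathbb E\tau^2\in\{\frac12,\frac16\}$. Let $\eta=P^*1-1$, which measures the failure of $\mu$ to be invariant.

**Lemma 8.** *For $f\in L^2(\mu)$ and $u\in\mathrm{Dom}(\mathcal L)$,*
$$
|\langle f,Pu-u-\bar\tau\mathcal Lu\rangle|\lesssim\theta\,\delta(f)\,\|\mathcal Lu\|, \tag{14}
$$
$$
|\langle\eta,u\rangle|\lesssim\theta\,\Gamma\,\|\mathcal Lu\|, \tag{15}
$$
$$
|\langle\eta,f\rangle|\lesssim\Gamma\,\delta_0(f). \tag{16}
$$

*Proof.* It suffices to treat $\tau=1$. For $\tau=t<1$, divide the metric by $t^2$. This replaces $\mathcal L$ by $t^2\mathcal L$ and $D_1$ by $D_t$, fixes $\theta$, and does not increase $\Gamma$, $V$ or $\delta$. One then averages over $t$.

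By density and (4), it suffices to take $u\in C_c^\infty$ and prove (14) and (15) with $\|u\|_*$ in place of $\theta\|\mathcal Lu\|$.

Define functions on $TM$ by
$$
Q=\nabla^2u(w,w)-\nabla\phi\cdot\nabla u,\qquad Q'=\nabla^2u(\nabla\phi,w)+\nabla^2\phi(\nabla u,w),
$$
$$
q_s=(1-s)Q+\tfrac12(1-s)^2Q'.
$$
Note that $Q'(z_s)$ is the derivative of $(\nabla\phi\cdot\nabla u)(x_s)$. Taylor's formula and one integration by parts in $s$ give
$$
u(x_1)-u(x_0)=\nabla u(x_0)\cdot p_0+\int_0^1q_s(z_s)\,ds .
$$
Under $\mathbb P_0$, the first term has conditional mean zero given $x_0$. Therefore
$$
\langle f,Pu-u\rangle=\int_0^1\mathbb E_0[f(x_0)q_s(z_s)]\,ds=\int_0^1\!\!\int F(x_0)\,\omega_s\,(e^{-\phi/2}q_s)(z_s)\,dm\,ds, \tag{17}
$$
where $\omega_s=\exp\big(\zeta_s/2-(1-s)b_0\cdot w_0-\beta_0^2/2\big)$.

**Step 1: $\|Pu-u\|\lesssim\|u\|_*$.** By (7), $\omega_s$ is bounded by both $\bar\omega_s(z_0)$ and $\bar\omega_s(z_s)$, where
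$$
\bar\omega_s=\exp\big(-(1-s)b\cdot w-\beta^2/2+sL(\beta^2+|w|^2)\big).
$$
On each fibre, $\bar\omega_s\gamma$ is a multiple of $\mathcal N(-(1-s)\sigma^2b,\sigma^2I)$, with $\sigma^2=(1-2sL)^{-1}$. Since $(1-s)^2\sigma^2\le1-s$, its mass is $O(e^{-s\beta^2/4})$. Hence (6) and (7) give
$$
\int\bar\omega_s\,\frac{q_s^2}{1+\beta^2}\,d\gamma\lesssim(1+\beta^2)e^{-s\beta^2/4}|u|_*^2,
$$
$$
\int\bar\omega_s(z_0)(1+\beta_s^2)\,d\gamma_{x_0}\lesssim(1+\beta_0^2)e^{-s\beta_0^2/4}.
$$
Apply Cauchy–Schwarz to (17) with respect to $\omega_s\,dm\,ds$, using the weights $(1+\beta_s^2)^{\pm1}$. In the factor containing $q_s$, change variables to $z_s$. The claim follows because
$$
\int_0^1(1+\beta^2)e^{-s\beta^2/4}ds\le5.
$$

**Step 2: proof of (14).** Let $\tilde f=f1_{\beta\le1}$ and $\tilde F=e^{-\phi/2}\tilde f$. Then $\|f-\tilde f\|\le\delta(f)$, so Step 1 handles $f-\tilde f$. Also $D_s(\tilde F)\lesssim\delta(f)^2$.

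Where $\beta_0\le1$, (7) gives
$$
\int\big[(\omega_s-1)^2+\omega_s^2(\beta_s^2+L)\big]d\gamma_{x_0}\lesssim\beta_0^2+Ld .
$$
At every point,
$$
\int Q\,d\gamma=\mathcal Lu,\qquad\int Q^2d\gamma\lesssim|u|_*^2,\qquad\int Q'^2d\gamma\lesssim(\beta^2+L)|u|_*^2 .
$$
In (17) for $\tilde f$, discard $Q'$, then replace $\omega_s$ by $1$, then replace $\tilde F(x_0)$ by $\tilde F(x_s)$. By Cauchy–Schwarz and invariance of $m$, each change costs $O(\delta(f)\|u\|_*)$. What remains is exactly $\frac12\langle\tilde f,\mathcal Lu\rangle$.

**Step 3: proof of (15).** By (17), $\langle\eta,u\rangle=\int_0^1\mathbb E_0q_s(z_s)\,ds$. By (6), $\mathbb E_s[q_s(z_s)^2(1+\beta_s^2)^{-2}]\lesssim\|u\|_*^2$. So Cauchy–Schwarz, (9) and Lemma 5 give
$$
|\mathbb E_0q_s(z_s)-\mathbb E_sq_s(z_s)|=\big|\mathbb E_s[q_s(z_s)(e^{H_s-H_0}-1)]\big|\lesssim\Gamma\|u\|_* .
$$
Under $\mathbb P_s$, given $x_s$, we have $w_s\sim\mathcal N(-\nu_s\nabla\phi,I)$. Thus $\mathbb E_sq_s(z_s)$ is the $\mu$-integral of
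$$
(1-s)\big[\mathcal Lu+\nu_s^2\nabla^2u(\nabla\phi,\nabla\phi)\big]-\tfrac12(1-s)^2\nu_s\big[\nabla^2u(\nabla\phi,\nabla\phi)+\nabla^2\phi(\nabla u,\nabla\phi)\big].
$$
Now $\int\mathcal Lu\,d\mu=0$, and
$$
\int_0^1(1-s)\nu_s^2\,ds=\int_0^1\tfrac12(1-s)^2\nu_s\,ds=\tfrac1{24}.
$$
The terms containing $\nabla^2u(\nabla\phi,\nabla\phi)$ therefore cancel. We are left with $-\frac1{24}\int\nabla^2\phi(\nabla u,\nabla\phi)\,d\mu$, which is $O(L\sqrt d\,\|u\|_*)$ by (3).

**Step 4: proof of (16).** The reversal $z\mapsto(x_1,-w_1)$ preserves $dz$. It exchanges $x_0$ with $x_1$, and $H_0$ with $H_1$. Hence
$$
2\langle\eta,f\rangle=\mathbb E_0\big[(f(x_1)-f(x_0))(1-e^{H_0-H_1})\big]. \tag{18}
$$
By Cauchy–Schwarz and Lemma 5, it is enough to show that
$$
\mathbb E_0\big[(f(x_1)-f(x_0))^2e^{-3Z}\big]\lesssim D_1(F)+V(f).
$$
Put $y=(\phi_1-\phi_0)/2$, so that $|y|\le|b_0\cdot w_0|+L|w|^2\le Z$. We have
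$$
e^{-\phi_0/2}(f(x_1)-f(x_0))=e^y(F(x_1)-F(x_0))+(e^y-1)F(x_0).
$$
The required bound follows from $d\mathbb P_0\le e^{Z-\phi_0}dm$, together with
$$
(e^y-1)^2\le e^{2Z}(1\wedge y^2),\qquad\int(1\wedge y^2)\,d\gamma\lesssim(\beta\wedge1)^2+Ld.
$$
This completes the proof. ∎

### 3.3 Conclusion

**Contraction.** Let $f$ have mean zero. Then so does $f'=P^*f$. Write $\|f\|_{-1}^2=\langle f,(-\mathcal L)^{-1}f\rangle$, and take $u=(-\mathcal L)^{-1}(f+f')$. By (14) and $\|f'-f\|\lesssim\delta(f)$,
$$
\begin{aligned}
\|f'\|_{-1}^2-\|f\|_{-1}^2=\langle f,Pu-u\rangle&\le-2\bar\tau\|f\|^2+C\theta\delta(f)\|f\|\\
&\le-\bar\tau\|f\|^2+C'\theta^2\delta(f)^2 .
\end{aligned}
$$
Let $\mathcal E(f)=\|f\|_{-1}^2+C''R\theta^2\|f\|^2$, with $C''$ large. By (13), and since $R\theta^2Ld\le c$,
$$
\mathcal E(f')\le\mathcal E(f)-\tfrac12\bar\tau\|f\|^2.
$$
As $\|f\|^2\le\mathcal E(f)\lesssim N\|f\|^2$, we obtain
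$$
\|P^{*n}f\|\lesssim\sqrt N\,e^{-cn/N}\|f\|\qquad\text{whenever }\mu(f)=0. \tag{19}
$$

**Invariant law.** The series $g=\sum_{n\ge0}P^{*n}\eta$ converges by (19). So $1+g=\lim P^{*n}1$ is the density of an invariant law $\pi_h$.

Since $\exp_x$ is smooth and onto, $P(x,\cdot)$ charges every set of positive volume. So does every invariant law. Two distinct invariant laws would yield two mutually singular ones, from the positive and negative parts of their difference. This is impossible, so $\pi_h$ is unique.

**Bias.** We have $g-P^*g=\eta$. Inequalities (12) and (16) give
$$
\delta_0(g)\lesssim\Gamma+\sqrt{Ld}\,\|g\| .
$$
Take $u=(-\mathcal L)^{-1}g$, and note that $\langle g,Pu-u\rangle=-\langle\eta,u\rangle$. Then (14), (15) and Lemma 7 give
$$
\|g\|\lesssim\theta\Gamma+\theta\delta(g)\lesssim\theta\sqrt R\,\Gamma+\theta\sqrt{RLd}\,\|g\| .
$$
The last term can be absorbed. Thus $\chi(\pi_h)\lesssim\theta\sqrt R\,\Gamma\lesssim1$. The bound on $\chi(\rho_n)$ now follows from (19).

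**Time averages.** Let $\bar\psi=\psi-\pi_h(\psi)$ and $f_j=d\rho_j/d\mu$. Then
$$
\mathbb E[\bar\psi(X_j)\bar\psi(X_{j+i})]=\langle P^{*i}(\bar\psi f_j),\bar\psi\rangle .
$$
Subtracting a multiple of $1+g$ from $\bar\psi f_j$ does not change this quantity. By (19), it is at most $C\min\{1,N(1+\chi(\rho_0))e^{-ci/N}\}$ in absolute value. Summing over $i$ and $j$ proves the last assertion. ∎

## 4. Proof of Theorem 2

In this section $K\le1$, and $\mathbb E$ denotes expectation over $z\sim\mu\otimes\gamma$. Put $\alpha_t=1\wedge e^{\phi_0-\phi_t}$. Reversing geodesics shows that $P_{\rm M}$ is $\mu$-reversible, with Dirichlet form
$$
\mathcal D(f)=\frac12\int_0^1\mathbb E\big[\alpha_t(f(x_t)-f(x_0))^2\big]dt .
$$
Let $S(f)=\langle f,-\mathcal L(I-\mathcal L)^{-1}f\rangle$. By the spectral theorem, $S(f)\asymp\langle f,(I-e^{\mathcal L})f\rangle$. We show that $\mathcal D\asymp S$.

**Lower bound.** We favour downhill directions using Barker's weight $\psi(y)=2/(1+e^y)$, evaluated at $y=\nabla\phi\cdot w$. The function $\psi-1$ is odd, $\psi'$ is even, and $|\psi'|\le\psi\le2$. By (7),
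$$
\alpha_t\ge\tfrac12\psi\,e^{-L|w|^2/2}\qquad(0\le t\le1).
$$

Let $f,u\in C_c^\infty$, and put $Y=e^{-\phi}\psi\,\nabla u\cdot w$. The derivative of $Y$ along the geodesic flow is $e^{-\phi}q$, where
$$
q=\psi\,\big[\nabla^2u(w,w)-(\nabla\phi\cdot w)(\nabla u\cdot w)\big]+\psi'\,\nabla^2\phi(w,w)\,\nabla u\cdot w .
$$
By parity, $\int q\,d\gamma=\mathcal Lu$. By invariance of $m$,
$$
\frac d{dt}\int f(x_t)Y\,dm=-\mathbb E[f(x_t)q].
$$
Integrating in $t$ gives
$$
t\langle f,\mathcal Lu\rangle=-\mathbb E\big[(f(x_t)-f(x_0))\,\psi\,\nabla u\cdot w\big]-\int_0^t\mathbb E\big[(f(x_s)-f(x_0))\,q\big]ds .
$$
The lower bound on $\alpha_t$, together with (4)–(6), yields
$$
\mathbb E\,\frac{\psi^2(\nabla u\cdot w)^2+q^2}{\alpha_t}\lesssim\|\nabla u\|^2+\|u\|_*^2+\big\||\nabla\phi||\nabla u|\big\|^2\lesssim\|\nabla u\|^2+\|\mathcal Lu\|^2 .
$$
Average the identity over $t\in[0,1]$ and apply Cauchy–Schwarz:
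$$
\langle f,\mathcal Lu\rangle^2\lesssim\mathcal D(f)\big(\|\nabla u\|^2+\|\mathcal Lu\|^2\big).
$$
This extends by density to $f\in L^2(\mu)$ and $u\in\mathrm{Dom}(\mathcal L)$. For $u=(I-\mathcal L)^{-1}f$ we have
$$
-\langle f,\mathcal Lu\rangle=\|\nabla u\|^2+\|\mathcal Lu\|^2=S(f).
$$
Hence $S(f)\lesssim\mathcal D(f)$.

**Upper bound.** For $0\le s\le t\le1$, the Hessian bound gives $e^{-\phi_0}\alpha_t\le e^{-\phi_s+L|w|^2/8}$. Integrating $\nabla u$ along the geodesic and using invariance of $m$ gives $\mathcal D(u)\lesssim\|\nabla u\|^2$. For $u=(I-\mathcal L)^{-1}f$,
$$
\mathcal D(f)\le2\mathcal D(u)+2\mathcal D(\mathcal Lu)\lesssim\|\nabla u\|^2+\|\mathcal Lu\|^2=S(f).
$$

**Log-Sobolev case.** Gross's hypercontractivity theorem [20] gives $\|e^{\mathcal L/2}f\|\le\|f\|_{L^p(\mu)}$ for $p=1+e^{-\alpha}$. For a probability density $f$, Hölder's inequality then gives
$$
\langle f,e^{\mathcal L}f\rangle\le\|f\|^{2(1-\vartheta)},\qquad\vartheta=\tanh(\alpha/2).
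$$
A lazy step decreases $\|f\|^2$ by at least $\mathcal D(f)/2$. Hence $r_n=\log(1+\chi(\rho_n)^2)$ satisfies
$$
r_{n+1}\le r_n-c\min(1,\vartheta r_n).
$$
Iterating gives the stated bound. ∎

## 5. Proof of Theorem 3

Here we may take $K=L$. By (8), controlling the energy error requires a tail bound for $\mathcal L\phi$. We have no bound on its gradient. Instead we use an obstacle decomposition, a device that Ouyang, Spector and Stockdale [22] applied to Riesz transforms.

**Lemma 9.** *If $|\mathrm{Ric}|\le L$, then for $\ell\ge1$,*
$$
\mu\big(|\mathcal L\phi|>CL\ell\sqrt{d+\ell}\big)\le2e^{-\ell}.
$$

*Proof.* The statement is scale invariant, and the proof uses only Section 2.1. So for this proof we rescale to $L=1$. Define
$$
\Theta(a)=\sup\big\{a^{-1}|\langle\psi,\mathcal L\phi\rangle|:\ 0\le\psi\le1,\ \mu(\psi)\le a\big\}.
$$
Fix such a $\psi$, with $a\le\frac12$. There exist $v\in\mathrm{Dom}(\mathcal L)$ and $\sigma$ such that
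$$
v\ge0,\qquad(I-\mathcal L)v=\psi-\sigma,\qquad0\le\sigma\le\tfrac12,\qquad\sigma=\tfrac12\text{ on }\{v>0\}.
$$

To construct them, let $\sigma_j(y)=\frac12\min(1,jy_+)$. Solve $(I-\mathcal L)v_j+\sigma_j(v_j)=\psi$ by minimising the associated convex functional. Testing against the negative part of $v_j$ shows that $v_j\ge0$. The $v_j$ are bounded in $\mathrm{Dom}(\mathcal L)$. Along a subsequence, they converge weakly there and, by Rellich's theorem, almost everywhere, while $\sigma_j(v_j)$ converges weakly. The limits have the stated properties.

Integrating the equation gives $\mu(\sigma)\le a$. Hence $\mu(v>0)\le2a$ and $\|\psi-\sigma\|^2\le2a$. By the first inequality in (4),
$$
\|\nabla v\|+\|\nabla^2v\|\lesssim\sqrt a .
$$
Since $v\in H^2_{\rm loc}$, both derivatives vanish almost everywhere on $\{v=0\}$.

Polarising (2), and extending from $C_c^\infty$ to $v$ by density, gives
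$$
\langle\psi-\sigma,\mathcal L\phi\rangle=-\int\big[\nabla\phi\cdot\nabla v+\nabla^2\phi:\nabla^2v+(\mathrm{Ric}+\nabla^2\phi)(\nabla\phi,\nabla v)\big]d\mu .
$$
Consequently, using (3) and Jensen's inequality in the last step,
$$
|\langle\psi-\sigma,\mathcal L\phi\rangle|\lesssim\sqrt a\,\Big(\int_{v>0}(d+|\nabla\phi|^2)\,d\mu\Big)^{1/2}\lesssim a\sqrt{d+\log(1/a)}.
$$
The function $2\sigma$ is admissible for $\Theta(2a)$, so
$$
\Theta(a)\le\Theta(2a)+C\sqrt{d+\log(1/a)}.
$$
For $a\ge\frac12$, (1) gives $\Theta(a)\lesssim\sqrt d$. Iteration yields $\Theta(e^{-\ell})\lesssim\ell\sqrt{d+\ell}$. Finally, the definition of $\Theta$ implies $\mu(\pm\mathcal L\phi>\Theta(a))\le a$ for each sign. ∎

Return to the units $h=1$, in which $L=c/(d\ell^3)$ and $k\asymp L^{-1/2}$. Let $y_j$ be the $j$-th leapfrog iterate of $y_0=(x_0,p_0)$, and let $x^{(j)}$ be its base point. Leapfrog preserves volume and is reversed by flipping the momentum. So $T$ is $\mu$-reversible. Write $\mathcal D_T$ for its Dirichlet form.

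**A good event.** Define
$$
\mathcal G_s=\Big\{Z\le1,\quad|J_s|\le1/k,\quad\max_{j\le k}|H(y_j)-H(y_0)|\le1\Big\}.
$$
By (3), (9) and Gaussian tail bounds, $\mathbb P_0(Z>1)\lesssim e^{-\ell}$.

Apply Lemma 9 to the first term of (8). For the other two terms, use (3) and the standard tail bounds for Gaussian quadratic and linear forms. Outside an event of $\mathbb P_s$-probability $O(e^{-\ell})$, we get
$$
|J_s|\le CL\ell^{3/2}\sqrt d\le1/k,
$$
provided $c$ is small. Cauchy–Schwarz and Lemma 5 now give
$$
\mathbb E_0\big[(1+|J_s|)1_{|J_s|>1/k}\big]\lesssim e^{-\ell/2}.
$$
Since $H_1-H_0=\int_0^1\nu_sJ_s\,ds$ and $|\nu_s|\le\frac12$, Markov's inequality gives
$$
\mathbb P_0(|H_1-H_0|>1/k)\lesssim ke^{-\ell/2}.
$$

Among the first $k$ leapfrog steps, consider the first whose energy error exceeds $1/k$. Before that step, the total error is at most $1$. By volume preservation, each possible index therefore has probability at most $e\,\mathbb P_0(|H_1-H_0|>1/k)$. Thus
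$$
\mathbb P_0(\mathcal G_s^c)\lesssim k^2e^{-\ell/2}. \tag{20}
$$

**An exact identity.** Let $f$ be bounded, let $u\in C_c^\infty$, and put $Y(x,p)=e^{-H}\nabla u\cdot p$. Then $\frac d{ds}Y(x_s,p_s)=e^{-H_s}q_s$, where now
$$
q_s=\nabla^2u(w_s,p_s)-\nabla\phi\cdot\nabla u+\nu_s\nabla^2\phi(w_s,\nabla u)-\nu_sJ_s\,\nabla u\cdot p_s .
$$
By (8), the conditional means of the last two terms under $\mathbb P_s$ are $-\nu_s^2\nabla^2\phi(\nabla\phi,\nabla u)$ and its negative. Hence
$$
\mathbb E_s[q_s\mid x_s]=\mathcal Lu(x_s).
$$

Put $\Delta_j=f(x^{(j)})-f(x_0)$. By volume preservation, the following sum telescopes:
$$
\sum_{j=1}^i\int f(x^{(j)})\big(Y(y_1)-Y(y_0)\big)dz=-\mathbb E_0[\Delta_i\,\nabla u\cdot p_0].
$$
Combining the last two displays gives, for $1\le i\le k$,
$$
\langle f,\mathcal Lu\rangle=\int_0^1\mathbb E_s\Big[\Big(f(x_s)-f(x_0)-\frac1i\sum_{j=1}^i\Delta_j\Big)q_s\Big]ds-\frac1i\,\mathbb E_0[\Delta_i\,\nabla u\cdot p_0]. \tag{21}
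$$

**A weak Poincaré inequality.** Average (21) over $k/2\le i\le k$. Split each expectation $\mathbb E_s$ according to $\mathcal G_s$.

On $\mathcal G_s$, the measures $\mathbb P_s$, $\mathbb P_0$ and $e^{-\phi_0}m$ are comparable. The acceptance probabilities of the move to $x_s$ under $P_{\rm M}$, and of the move to $x^{(j)}$ under $P_{\rm H}$, are bounded below. Moreover, by (4) and (6),
$$
\mathbb E_s[q_s^21_{\mathcal G_s}]+k^{-2}\|\nabla u\|^2\lesssim\|u\|_*^2+L\|\nabla u\|^2\lesssim\kappa\|\mathcal Lu\|^2 .
$$
By Cauchy–Schwarz, the good events contribute at most $C\sqrt{\kappa\mathcal D_T(f)}\,\|\mathcal Lu\|$.

For the complements, (9) gives
$$
\mathbb E_s[q_s^2e^{-CZ}]\lesssim\|u\|_*^2+\|\nabla u\|^2\lesssim k^2\kappa\|\mathcal Lu\|^2.
$$
By Hölder's inequality, Lemma 5 and (20), they contribute at most
$$
C\|f\|_\infty\,k\sqrt\kappa\,\|\mathcal Lu\|\,(k^2e^{-\ell/2})^{1/4}.
$$
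Letting $\mathcal Lu$ approximate $f-\mu(f)$, we conclude that
$$
\mathrm{Var}_\mu f\lesssim\kappa\,\mathcal D_T(f)+\kappa k^3e^{-\ell/4}\|f\|_\infty^2 . \tag{22}
$$

**Mixing.** Since $T$ is lazy, $\mathrm{Var}_\mu(Tf)\le\mathrm{Var}_\mu f-\mathcal D_T(f)$. It also contracts $L^\infty$. Iterating (22) gives
$$
\mathrm{Var}_\mu(T^nf)\le e^{-cn/\kappa}\,\mathrm{Var}_\mu f+C\kappa k^3e^{-\ell/4}\|f\|_\infty^2 .
$$
Take $f=\min(d\rho_0/d\mu,\,4B^2/\varepsilon)$. It is within $\varepsilon/4$ of $d\rho_0/d\mu$ in $L^1(\mu)$. Our choices of $\ell$ and $n$ make the right side at most $\varepsilon^2$. Hence $\mathrm{TV}(\rho_n,\mu)\le\varepsilon$. Each iteration uses at most $k\lesssim\sqrt d\,\ell^{3/2}$ geodesic steps, which gives the stated cost. ∎

## 6. Sharpness

We return to general $h$. Remainder terms in this section may depend on the example.

**The term $L\sqrt d$ in $\Gamma$ is necessary.** On $\mathbb R^d$, take $\phi=L|x|^2/2+\text{const}$ and fixed steps. Then $\pi_h=\mathcal N(0,L^{-1}(1-hL/4)^{-1}I)$. Testing against $|x|^2$ gives $\chi(\pi_h)\gtrsim hL\sqrt d$. This matches Theorem 1 up to an absolute constant.

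**The term $\|\mathcal L\phi\|$ is necessary.** Let $M$ be compact, and let $\mathcal A$ be the Hamiltonian vector field of $H$. For a leapfrog step of length $t$, expanding the rescaled form of (8) gives the energy error
$$
-\tfrac{t^3}{12}\big(\mathcal A^3\phi+\nabla^2\phi(\nabla\phi,p)\big)+O(t^4).
$$
Insert this in (18) with $f=\phi$. Since $\mathcal A$ is antisymmetric in $L^2(\mu\otimes\gamma)$,
$$
\mu(P\phi-\phi)=\frac{h^2\,\mathbb E\tau^4}{24}\int\big[(\mathcal L\phi)^2+2|\nabla^2\phi|^2-\nabla^2\phi(\nabla\phi,\nabla\phi)\big]d\mu+o(h^2).
$$
By (3), the integral is at least $\|\mathcal L\phi\|^2-L^2d$.

Taylor expansion also gives $P\phi=\phi+h\bar\tau\mathcal L\phi+h^2\psi+o(h^2)$ uniformly, for a smooth $\psi$. Integrate this against $\mu$ and against $\pi_h$, and use $\pi_h\to\mu$. We get
$$
h\bar\tau\,\pi_h(\mathcal L\phi)=-\mu(P\phi-\phi)+o(h^2).
$$
Since $|\pi_h(\mathcal L\phi)|\le\chi(\pi_h)\|\mathcal L\phi\|$, it follows that
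$$
\liminf_{h\to0}\frac{\chi(\pi_h)}h\gtrsim\|\mathcal L\phi\|\qquad\text{whenever }\|\mathcal L\phi\|\ge2L\sqrt d .
$$

**Fixed steps can resonate.** Take the unit sphere $\mathbb S^d$ with constant $\phi$. Coordinate functions are eigenfunctions of the fixed-step chain, with eigenvalue $\mathbb E\cos(\sqrt h\,|\xi|)$. For $\sqrt h=2\pi/\mathbb E|\xi|$, this eigenvalue is at least $1-C/d$, although $K=0$ and $h\lambda\asymp1$. So the term $R=d$ in $N$ cannot be removed for fixed steps.

**The curvature restriction in Theorem 2 cannot be dropped.** Let $\Sigma$ be a closed hyperbolic surface. Choose a smooth map $\Phi:\Sigma\to\mathbb R/\mathbb Z$ that is onto on fundamental groups. Consider the associated $j$-fold cyclic cover, with constant $\phi$. Chaining local Poincaré inequalities around the cover gives $\lambda\ge c_\Sigma\, j^{-2}$.

The map $\Phi$ lifts to a map $\tilde\Phi$ with values in $\mathbb R/j\mathbb Z$. The function $e^{2\pi i\tilde\Phi/j}$ has mean zero and modulus one. Its Dirichlet form for $P_{\rm M}$ is at most
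$$
Cj^{-2}\,\mathbb E\Big|\int_0^{\tau\sqrt h}d\Phi(w_s)\,ds\Big|^2,
$$
where the geodesic is taken in $\Sigma$. By ergodicity of the geodesic flow on $\Sigma$, the expectation is $o(h)$ as $h\to\infty$. Taking $j\ge\sqrt h$, the spectral gap is $o(\min(1,h\lambda))$.
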